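# Three-level atoms (Λ, V, Ξ) in a two-mode field beyond the rotating wave approximation: Exact intensity-dependent Hamiltonians valid for all times

Claude

*Autonomous unpublished manuscript*

ABSTRACT—For a Λ, V or Ξ atom in a two-mode field, the counter-rotating terms (CRTs) can be traded, in low orders of formal perturbation theory, for intensity-dependent detunings and couplings. We prove that for most mode frequencies this reduction can be made exact. Let $g$ be the coupling in units of the frequency scale. On states with up to $M$ excitations per mode, a transformation close to the identity turns the full Hamiltonian into a direct sum of matrices of size at most $3\times3$, with no remainder. The resulting solvable model approximates the true evolution uniformly for all times. Both the error and the area of the excluded set of frequencies tend to zero when $M=o(g^{-2}/\ln^2 g)$, and this range is optimal up to the logarithm. Under an explicit nonresonance condition we also obtain a convergent series with explicit error bounds. We evaluate it through third order for arbitrary detunings and through fourth order at zero detuning. An example shows that some frequencies must be excluded. Finally, we derive all-time estimates for the population inversion and the Mandel parameter.

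## I. INTRODUCTION

The Jaynes–Cummings model [1] and its three-level extensions [2] are solvable because the rotating wave approximation (RWA) conserves excitation numbers. The CRTs break these conservation laws. They can be removed order by order with small unitary rotations, which also reveal multiphoton resonances [3, 4]. Asili Firouzabadi and Tavassoly [5] used three such rotations for Λ, V and Ξ atoms in a two-mode field. They obtained solvable Hamiltonians in which each coupling depends on both photon numbers. Their calculation stops at third order in the couplings and has no error estimate.

Rigorous results are more recent. Error bounds for the RWA itself are known for the Rabi model [6], the Dicke model [7] and spin–boson models with structured fields [8]. Burgarth, Hillier, Lonigro and Richter [9] justified effective Hamiltonians of every finite order for time-periodic unbounded generators, including the single-mode Rabi model. These estimates concern finite time intervals. Moreover, two incommensurate modes do not give a periodic problem.

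Bounds that are uniform in time are provided by eternal adiabaticity [10]; see [11] for a related infinite-dimensional theory. The bound of [10] requires the perturbation to be small compared with the unperturbed level spacing. With two modes and up to $M$ excitations, the interaction has size $g\sqrt M$, while the smallest spacing is $O(1/M)$ by the pigeonhole principle. For generic frequencies, that condition therefore restricts one to $M\ll g^{-2/3}$.

Our main result, Theorem 2, gives an exact reduction and an all-time bound for $M\ll g^{-2}/\ln^2g$. We first remove the CRTs up to a very high order. This step follows the idea of exponentially accurate averaging for quasi-periodic systems [12, 13]. We then discard the few frequencies at which dressed levels nearly coincide, and eliminate the remainder with spectral projections. Discarding resonant parameters is standard in KAM theory, which has recently been applied to lattice electrons in a static field [14]. In our problem the hopping amplitudes are unbounded, and the bare levels inside a block may be degenerate.

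Section II contains the construction, the proofs and the limits of validity. Section III treats the population inversion and the photon statistics, and Section IV summarizes. The explicit coefficients are derived in the Appendix.

## II. THE ATOM–FIELD HAMILTONIANS AND THEIR REDUCTION TO SOLVABLE FORM

### 2.1 Λ-, V- and Ξ-type atoms without RWA

Let $|0\rangle$ be the level shared by the two allowed transitions. Mode $i=1,2$ couples it to the level $|i\rangle$. Put $s_i=1$ if $|i\rangle$ lies below $|0\rangle$, and $s_i=-1$ otherwise. The Λ, V and Ξ atoms then have $(s_1,s_2)=(1,1)$, $(-1,-1)$ and $(-1,1)$. With $\hbar=1$, $n_i=a_i^\dagger a_i$ and $\sigma_{ij}=|i\rangle\langle j|$, the Hamiltonian is $H=H_0+H_I$, where

$$H_0=\sum_{i=1}^2\left[\omega_in_i-s_i(\omega_i+\Delta_i)\sigma_{ii}\right],\qquad H_I=\sum_{i=1}^2g_i(a_i+a_i^\dagger)(\sigma_{0i}+\sigma_{i0}).\tag{1}$$

The mode frequencies $\omega_i$ and transition frequencies $\omega_i+\Delta_i$ are positive. We take $g_i\ge0$ and write $g=g_1+g_2$ and $\Sigma_i=2\omega_i+\Delta_i$. Since

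$$\|H_I\psi\|\le2g\|(n_1+n_2+1)^{1/2}\psi\|,\tag{2}$$

$H$ is self-adjoint on the domain of $n_1+n_2$.

The excitation numbers are $N_i=n_i-s_i\sigma_{ii}$, so that $H_0=\omega\cdot N-\sum_is_i\Delta_i\sigma_{ii}$. We call the joint eigenspace $N=m=(m_1,m_2)$ a *block*. It is spanned by those of the states

$$|0,m_1,m_2\rangle,\qquad|1,m_1+s_1,m_2\rangle,\qquad|2,m_1,m_2+s_2\rangle\tag{3}$$

whose photon numbers are nonnegative. Let $P_m$ project onto it. Let $\Pi_M=\sum_{m_1,m_2\le M}P_m$, with range $\mathcal H_M$. This space contains at most $(M+2)^2$ blocks.

Write $H_I=H_1+H_2$, where the rotating part $H_1$ acts within blocks and the CRTs $H_2$ change one $N_i$ by $\pm2$. The parities $(-1)^{N_i}$ are conserved, and every operator constructed below commutes with them.

For bare states $x,y$ of equal parities, write $N(x)-N(y)=2k$ and $|k|=|k_1|+|k_2|$. Because $|n_i(x)-n_i(y)|\ge|N_i(x)-N_i(y)|-1$, we have

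$$d(x,y):=\sum_i|n_i(x)-n_i(y)|\ge\max(|k|,\,2|k|-2).\tag{4}$$

Their bare energies satisfy $E_x-E_y=2k\cdot\omega+b$, with $b$ in the set $\mathcal B=\{0,\pm\Delta_1,\pm\Delta_2,\pm(s_1\Delta_1-s_2\Delta_2)\}$. The distance from multiphoton resonance is measured by

$$\delta_K=\min\{|2k\cdot\omega+b|:\ 0<|k|\le K,\ b\in\mathcal B\}.\tag{5}$$

The value $k=0$ is omitted, so zero detunings are allowed.

### 2.2 Removal of the CRTs to arbitrary order

**Theorem 1.** *Let $M\ge0$ and $K\ge1$ be integers, let $0<\theta<1$, and put*

$$v=2g\sqrt{M+2K+4},\qquad\chi=4v\max_{1\le q\le K}\frac{q\,\theta^{q-1}}{\delta_q}.$$

*Suppose that $\delta_K\ge\delta:=16v/\theta$. Then there are a unitary $U$ and a Hermitian $H_{\rm eff}=H_0+Z$ commuting with $N_1,N_2$, such that*

$$\|(HU-UH_{\rm eff})\Pi_M\|\le v\theta^{2K-1},\qquad\|U-1\|\le\chi/2,\qquad\|[N_i,U]\|\le\chi,\tag{6}$$

$$\|(e^{-iHt}-e^{-iH_{\rm eff}t})\Pi_M\|\le\chi+v\theta^{2K-1}|t|.\tag{7}$$

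*Moreover $Z=\sum_{q\ge1}Z_q$, where $Z_q$ is homogeneous of degree $q$ in $g_1,g_2$ and $\|Z_q\|\le v\theta^{q-1}$.*

*Proof.* We work first in the finite-dimensional space $\mathcal H_L$, with $L=M+2K+2$. For $\rho\ge1$, let $\|A\|_\rho$ be the largest row or column sum of $|A_{xy}|\rho^{d(x,y)}$. This norm is submultiplicative, and it dominates the operator norm by Schur's test.

Put $W=\Pi_LH_I\Pi_L$. Mode $i$ contributes at most two entries to each row or column of $H_I\Pi_L$, each at most $g_i\sqrt{L+2}$. Hence $\|H_I\Pi_L\|\le v$ and $\|W\|_\rho\le\rho v$.

Let $\mathcal D$ keep the matrix entries with $k=0$, and let $\mathcal O$ keep those with $0<|k|\le K$. Neither map increases $\|\cdot\|_\rho$. For $Y=\mathcal OY$, define $S=\Gamma Y$ by $S_{xy}=Y_{xy}/(E_x-E_y)$ on these entries and zero elsewhere. Then $[H_0,S]=Y$ and $\|S\|_\rho\le\|Y\|_\rho/\delta$. With $\mathrm{ad}_SA=[A,S]$,

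$$e^{-S}(H_0+W)e^S=H_0+W+Y+\Phi,\qquad\Phi=\sum_{q\ge1}\mathrm{ad}_S^q\left(\frac W{q!}+\frac Y{(q+1)!}\right).\tag{8}$$

All entries with $0<|k|\le K$ disappear if

$$Y=-\mathcal O(W+\Phi).\tag{9}$$

Suppose that $\|W\|_\rho\le w\le\delta/16$, and consider the ball $\|Y\|_\rho\le2w$. There $\|S\|_\rho\le1/8$, and the bracket in (8) has norm at most $2w/q!$. Summing the series gives

$$\|\Phi\|_\rho\le2w(e^{1/4}-1)\le0.57w.\tag{10}$$

For two pairs $(Y,S)$ and $(Y',S')$ obeying these bounds, it gives

$$\begin{aligned}\|\Phi-\Phi'\|_\rho&\le4we^{1/4}\|S-S'\|_\rho+\tfrac12(e^{1/4}-1)\|Y-Y'\|_\rho\\&\le0.33\,\delta\|S-S'\|_\rho+0.15\|Y-Y'\|_\rho.\end{aligned}\tag{11}$$

Thus the right side of (9) maps the ball into itself and is a contraction. Iteration from $Y=0$ converges to a Hermitian solution, and $S$ is anti-Hermitian. The iterates do not depend on $(\rho,w)$. We may therefore use these bounds both for $(\rho,w)=(1/\theta,v/\theta)$ and for $(\rho,w)=(1,v)$.

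Set $Z=\mathcal D(W+\Phi)$, extend $S$ and $Z$ by zero outside $\mathcal H_L$, and put $U=e^S$. The transformed Hamiltonian in (8) is $H_0+Z+R$, where $R$ consists of the entries of $\Phi$ with $|k|>K$. These have $d\ge2K$, so $\|R\|\le0.57v\theta^{2K-1}$. In the full space,

$$(HU-UH_{\rm eff})\Pi_M=UR\Pi_M+(1-\Pi_L)H_I(\Pi_L-\Pi_{L-2})(U-1)\Pi_M.$$

States outside $\mathcal H_{L-2}$ are at distance $d\ge2K$ from $\mathcal H_M$, and $\|U-1\|_{1/\theta}\le e^{1/8}-1<0.14$. The last term therefore has norm at most $0.14v\theta^{2K}$. This proves the first bound in (6).

By (4), $|S_{xy}|\le|Y_{xy}|\theta^{-d(x,y)}\,\theta^{|k|}/\delta_{|k|}$. Also $[N_i,S]_{xy}=2k_iS_{xy}$ and $\|Y\|_{1/\theta}\le2v/\theta$. Hence $\|S\|\le\chi/2$ and $\|[N_i,S]\|\le\chi$, which give the other two bounds in (6).

Since $H_{\rm eff}$ preserves $\mathcal H_M$, Duhamel's formula gives

$$\|(e^{-iHt}U-Ue^{-iH_{\rm eff}t})\Pi_M\|\le v\theta^{2K-1}|t|,$$

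and (7) follows.

Finally, replace $W$ by $zW$ with complex $|z|\le1/\theta$, and use $(\rho,w)=(1,v/\theta)$. The iterates are analytic in $z$ and converge uniformly. Cauchy's inequality and (10) bound $Z_q$ for $q\ge2$, while $Z_1=\mathcal DW$. ∎

We shall need three more properties of this construction. The first two are

$$\|Z\|\le2v,\qquad\|U^\dagger HU-H\|\le7v.\tag{12}$$

The first follows from (10). For the second, $U^\dagger HU-H=Y+\Phi+U^\dagger H_\partial U-H_\partial$, where $H_\partial=(1-\Pi_L)H_I\Pi_L+\text{h.c.}$ has norm at most $2v$.

The third concerns the dependence on the frequencies at fixed detunings. Let $\omega$ and $\omega'$ both satisfy $\delta_K\ge\delta$ and differ by $h$ in one component. Each reciprocal denominator changes by at most $2K|h|/\delta^2$. With $\rho=1$ this gives $\delta\|S-S'\|_1\le\|Y-Y'\|_1+K|h|/4$. Equation (9) gives $\|Y-Y'\|_1\le\|\Phi-\Phi'\|_1$. Inserting both into (11), we obtain

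$$\|Z(\omega)-Z(\omega')\|\le\|\Phi-\Phi'\|_1\le K|h|/4.\tag{13}$$

Theorem 1 already gives exponentially long times for specific frequencies. Suppose that $\delta_q\ge\gamma q^{-\tau}$ for all $q$. For example, zero detunings and $\omega_2=\sqrt2\,\omega_1$ give $\tau=1$ and $\gamma=\sqrt2\,\omega_1$. Take $\theta=1/e$ and the largest $K$ with $16evK^\tau\le\gamma$. When $g\sqrt{M+1}\ll\gamma$, the right side of (7) is at most $C_\tau v/\gamma+ve^{1-2K}|t|$, where $K$ is of the order of

$$\min\left\{\left(\frac{\gamma}{g\sqrt{M+1}}\right)^{1/\tau},\ \left(\frac\gamma g\right)^{2/(2\tau+1)}\right\}.$$

### 2.3 The intensity-dependent couplings and the eigenvalues

In the basis (3), write a block of $H_{\rm eff}$ in $\mathcal H_M$ as $m\cdot\omega+h$. Define

$$\nu_i=m_i+\tfrac{1+s_i}2,\qquad u_i=g_i\sqrt{\nu_i},\qquad\alpha_i=g_i^2(\nu_i-s_i),\qquad\beta_i=g_i^2(\nu_i+s_i),$$

and let $j$ denote the mode other than $i$. Through third order, the Appendix gives $h_{12}=0$ and

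$$h_{00}=\sum_i\frac{s_i\alpha_i}{\Sigma_i},\qquad h_{ii}=-s_i\Delta_i-\frac{s_i\beta_i}{\Sigma_i},\qquad h_{0i}=u_if_i,\tag{14}$$

$$f_i=1-\frac{u_i^2}{2\omega_i\Sigma_i}-\frac{\alpha_j}{2\Sigma_j(\Sigma_j-s_is_j\Delta_i)}.\tag{15}$$

At zero detunings, (15) reproduces the intermixed coupling functions in Eqs. (13), (22) and (31) of [5]. In that case, for $K\ge3$ and with $\varpi_i=2s_i\omega_i$, the next order is

$$\begin{aligned}
(Z_4)_{00}&=\sum_i\left[\frac{\alpha_i(\alpha_i+u_j^2)}{\varpi_i^3}-\frac{\alpha_i\alpha_j}{\varpi_i^2\varpi_j}\right],\\
(Z_4)_{ii}&=-\frac{\beta_i(\beta_i+u_j^2)}{\varpi_i^3}+\frac{\beta_i\alpha_j}{\varpi_i^2(\varpi_j-\varpi_i)},\\
(Z_4)_{12}&=-\frac{u_1u_2}2\left(\frac{\beta_1}{\varpi_1^3}+\frac{\beta_2}{\varpi_2^3}\right),\qquad(Z_4)_{0i}=0.
\end{aligned}\tag{16}$$

For Λ and V atoms there is a pole at $\omega_1=\omega_2$, which is invisible in (14) and (15).

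At every order the eigenvalues follow from a cubic equation. For a three-dimensional block put $\bar h=\frac13\mathrm{tr}\,h$ and $\varrho^2=\frac16\mathrm{tr}(h-\bar h)^2$. Then

$$\mu_l(m)=m\cdot\omega+\bar h+2\varrho\cos\left[\frac13\arccos\frac{\det(h-\bar h)}{2\varrho^3}+\frac{2\pi l}3\right],\qquad l=1,2,3.\tag{17}$$

### 2.4 Exact reduction and validity for all times

We now choose units in which the mode frequencies lie in $[1,\kappa]$. We vary these frequencies while holding the detunings fixed.

**Theorem 2.** *For $\kappa\ge2$ and $p\ge2$ there is a constant $C=C(\kappa,p)$ with the following property. Fix one of the three configurations, detunings $-1<\Delta_i\le\kappa$, couplings with $0<g<1/e$, an integer $M\ge0$, and $0<\epsilon\le1$. Put*

$$\ell=\ln(1/g),\qquad\lambda=g\sqrt{M+\ell}.$$

*For every $\omega\in[1,\kappa]^2$ outside a set of area at most*

$$C\lambda\,(\epsilon^{-1}+\ell),\tag{18}$$

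*there are an isometry $\mathcal U$ from $\mathcal H_M$ into the domain of $H$, and a Hermitian $H_\infty$ on $\mathcal H_M$ commuting with $N_1,N_2$, such that*

$$H\,\mathcal U=\mathcal UH_\infty,\qquad\|\mathcal U-\Pi_M\|\le\epsilon/2,\tag{19}$$

$$\sup_{t\in\mathbb R}\|(e^{-iHt}-e^{-iH_\infty t})\Pi_M\|\le\epsilon,\tag{20}$$

$$\sup_{t\in\mathbb R}\|(e^{iHt}N_ie^{-iHt}-N_i)\Pi_M\|\le\epsilon.\tag{21}$$

*Moreover $\|H_\infty-H_{\rm eff}\Pi_M\|\le g^p$, where $H_{\rm eff}$ is given by Theorem 1 with the parameters (22) and cutoff $M_2$.*

By (19), formula (17) applied to the blocks of $H_\infty$ gives exact eigenvalues of $H$. If $g\to0$ and $M=o(g^{-2}\ell^{-2})$, the choice $\epsilon=\sqrt\lambda$ makes both the error and the excluded area tend to zero.

*Proof.* Below, $C$ denotes constants depending only on $\kappa$ and $p$. We may assume that $\lambda(\epsilon^{-1}+\ell)\le c_0$, with $c_0(\kappa,p)$ as small as needed. Otherwise (18), with a large constant, allows us to exclude the whole square. In particular $g\le\lambda\le c_0\epsilon$ and $M+\ell\le g^{-2}$. Put

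$$\theta=1/e,\qquad K=\lceil(8+p/2)\ell\rceil,\qquad M_1=M+2K,\qquad M_2=\lceil14\kappa(M_1+1)\rceil.\tag{22}$$

We use Theorem 1 with $M_2$ in place of $M$. Then

$$L\le C(M+\ell)\le Cg^{-2},\qquad g\le v\le C\lambda\le\tfrac17,\qquad r:=ve^{1-2K}\le g^{p+16}.$$

*Step 1: bare resonances.* The strip $|2k\cdot\omega+b|<y$ meets the square in an area at most $2\kappa y/|k|$. There are $4q$ vectors with $|k|=q$ and at most seven values of $b$. Hence

$$\mathrm{area}\{\delta_q<y\}\le56\kappa qy.$$

Discard the set $\{\delta_K<16ev\}$, whose area is at most $C\lambda\ell$. Discard also the sets $\{\delta_q<16vqe^{1-q}/\epsilon\}$ for $q\le K$. Their total area is at most $C\lambda/\epsilon$, because $\sum q^2e^{-q}$ converges. On the remaining set, Theorem 1 applies with $\chi\le\epsilon/4$.

*Step 2: dressed resonances.* Put $\eta=g^9$. Consider two distinct blocks in $\mathcal H_{M_2}$ with $m-m'=2k$. Let $F(\omega)$ be the difference between one ordered eigenvalue of $H_{\rm eff}$ in each.

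If $|k|\le K$, then (12) gives $|F|\ge16ev-4v\ge\eta$.

If $|k|>K$, choose $i$ with $|k_i|>K/2$. The function $F-2k\cdot\omega$ depends on $\omega$ only through $Z$. Take two remaining frequency pairs that differ only in component $i$. Weyl's inequality and (13) give

$$|F(\omega)-F(\omega')|\ge(2|k_i|-K/2)\,|\omega_i-\omega_i'|\ge|\omega_i-\omega_i'|.$$

On each line in direction $i$, the remaining points with $|F|<\eta$ thus form a set of diameter at most $2\eta$. Their total area is at most $2\kappa\eta$.

There are at most $9(M_2+2)^4\le Cg^{-8}$ functions $F$. Discarding all these sets costs an area at most $Cg$, so the bound (18) holds. From now on, eigenvalues of distinct blocks in $\mathcal H_{M_2}$ with equal parities are at least $\eta$ apart.

*Step 3: large photon numbers.* Put $H'=U^\dagger HU$ and

$$G=H_{\rm eff}\Pi_{M_2}+(1-\Pi_{M_2})H'(1-\Pi_{M_2}).$$

By (6), both $(H'-H_{\rm eff})\Pi_{M_2}$ and $\Pi_{M_2}H'(1-\Pi_{M_2})$ have norm at most $r$. Hence $\|H'-G\|\le2r$.

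Completing the square gives $H_I\ge-\frac12(n_1+n_2)-2g^2$. Together with (12), this yields

$$H'\ge\tfrac12(n_1+n_2)-2\kappa-2.$$

On $\mathcal H_{M_2}^\perp$ we have $n_1+n_2\ge M_2$, so $G\ge M_2/2-2\kappa-2$ there. On $\mathcal H_{M_1}$ we have $G\le2\kappa M_1+\kappa+1$, which is smaller by at least one. Therefore, within its parity sector, each block of $\mathcal H_{M_1}$ is separated by at least $\eta$ from all the rest of the spectrum of $G$.

*Step 4: exact invariant subspaces.* Fix a block $m$ in $\mathcal H_{M_1}$ and work in its parity sector. Take the union of the open discs of radius $\eta/2$ around its eigenvalues. The boundary has length at most $3\pi\eta$. On it, the resolvents of $G$ and $H'$ have norms at most $2/\eta$ and $4/\eta$. Let $P'_m$ be the spectral projection of $H'$ for this region. The resolvent identity gives

$$\|P'_m-P_m\|\le24r/\eta\le24g^{p+7}.$$

Thus $P'_m$ and $P_m$ have equal rank. Different $P'_m$ are orthogonal, because they belong to disjoint regions or to different parity sectors.

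We connect these projections by the usual polar decomposition [15]. The operator $T=\sum_mP'_mP_m$ on $\mathcal H_{M_1}$ satisfies $\|T-\Pi_{M_1}\|\le Cg^{p+3}$, and $T^\dagger T=\sum_mP_mP'_mP_m$ is block diagonal. Hence $J=T(T^\dagger T)^{-1/2}$ is an isometry that maps block $m$ onto the range of $P'_m$, with $\|J-\Pi_{M_1}\|\le Cg^{p+3}$.

Define

$$H_\infty=J^\dagger H'J,\qquad\mathcal U=UJ.$$

Each range of $P'_m$ is invariant under $H'$. So $H_\infty$ is block diagonal and $H\mathcal U=\mathcal UH_\infty$. Also $\|\mathcal U-\Pi_{M_1}\|\le\epsilon/8+Cg^{p+3}\le\epsilon/2$. Restriction to $\mathcal H_M$ proves (19). The identity $e^{-iHt}\mathcal U=\mathcal Ue^{-iH_\infty t}$ then proves (20).

To compare $H_\infty$ with $H_{\rm eff}$, put $X=J^\dagger\Pi_{M_1}$, so that $\|X-1\|\le Cg^{p+3}$ on $\mathcal H_{M_1}$. Since $H_\infty X=J^\dagger H'\Pi_{M_1}$, (6) gives $\|H_\infty X-XH_{\rm eff}\|\le r$. Therefore

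$$\|(H_\infty-H_{\rm eff})X\|\le r+2\|X-1\|\,\|H_{\rm eff}\Pi_{M_1}\|\le Cg^{p+1}.$$

It follows that $\|H_\infty-H_{\rm eff}\Pi_{M_1}\|\le Cg^{p+1}\le g^p$.

*Step 5: excitation numbers.* Put $\|A\|_*=\|A\|+\|HA\|$. This norm is unchanged under $A\mapsto e^{-iHt}A$. By (2), it is equivalent to $\|(n_1+n_2+1)A\|$, with constants depending only on $\kappa$.

Step 4 and (6) give $\|(\mathcal U-U)\Pi_{M_1}\|_*\le Cg^3$. The operator $U(1-\Pi_{M_1})U^\dagger\Pi_M$ has norm at most $e^{-2K}$, because it involves only entries of $U^\dagger-1$ with $d\ge2K$. Its range lies in $\mathcal H_L$, so its starred norm is also at most $Cg^3$.

Thus $\Pi_M$ differs from $\mathcal U\Pi_{M_1}U^\dagger\Pi_M$ by at most $Cg^3$ in the starred norm. Applying $e^{-iHt}$ and then replacing $\mathcal U$ by $U$, we find

$$e^{-iHt}\Pi_M=Ue^{-iH_\infty t}\Pi_{M_1}U^\dagger\Pi_M+A_t,\qquad A_t=A_t\Pi_M,\qquad\|A_t\|_*\le Cg^3.$$

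Now take the commutator with $N_i$. In the first term only $U$ and $U^\dagger$ contribute, giving at most $2\chi\le\epsilon/2$. The second term gives at most $C(M+1)g^3\le Cg\le\epsilon/2$. This proves (21). ∎

### 2.5 Limits of any excitation-conserving description

**Proposition 3.** *(a) For $M\ge1$, any frequencies, and any Hermitian $\tilde H$ commuting with $N_1,N_2$,*

$$\sup_t\|(e^{-iHt}-e^{-i\tilde Ht})\Pi_M\|\ge\frac{g\sqrt M}{32\,(\max_i\Sigma_i+g\sqrt M)}.\tag{23}$$

*(b) Take a Λ atom with $\omega_1=\omega_2=1$, zero detunings and $g_1=g_2$. The state $|1,0,1\rangle$ is stationary under every such $\tilde H$. Under $H$, it evolves into $|2,1,0\rangle$ with probability $1-O(g)$ at $t=4\pi/g^2$.*

*Proof.* (a) Choose $i$ with $g_i\ge g/2$. Let $x=|0,M,M\rangle$, and let $y$ be the state joined to it by the CRT of mode $i$. The evolution under $\tilde H$ never takes $x$ to $y$.

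The amplitude $c(t)=\langle y|e^{-i(H-E_x)t}|x\rangle$ satisfies $c(0)=0$ and $|c'(0)|\ge g\sqrt M/2$. Also

$$|c''(t)|\le\|(H-E_x)x\|\,\|(H-E_x)y\|\le c_2:=\sqrt3\,g\sqrt M\,(\Sigma_i+\sqrt5\,g\sqrt M).$$

Taylor's formula at $t=|c'(0)|/c_2$ gives $|c(t)|\ge|c'(0)|^2/(2c_2)$. This implies (23), since $8\sqrt{15}<32$.

(b) The states $x=|1,0,1\rangle$ and $y=|2,1,0\rangle$ form the one-dimensional blocks $(-1,1)$ and $(1,-1)$. They span the kernel of $H_0$ in the sector where both $N_i$ are odd. Since $H_Ix=H_Iy=(g/2)|0,1,1\rangle$, we have $H(x-y)=0$ exactly.

The Hamiltonian is invariant under the exchange $1\leftrightarrow2$ of modes and levels. In the symmetric part of the sector, $(x+y)/\sqrt2$ belongs to a simple isolated eigenvalue of $H_0$. Analytic perturbation theory [15] gives an eigenvector of $H$ within $O(g)$ of it, with eigenvalue $-g^2/4+O(g^3)$. At the stated time, the two components of $x$ have acquired the relative phase $\pi+O(g)$. ∎

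Part (a) shows that a vanishing error requires $M=o(g^{-2})$, so the range of Theorem 2 is optimal up to the factor $\ell^2$. The error also has the optimal order. For a fixed small excluded area, with $M\ge\ell$ and $\lambda\ell$ small, Theorem 2 allows $\epsilon=O(g\sqrt M)$, which matches (23).

Part (b) shows that an exceptional set is unavoidable. In particular, excluding only the three-photon resonances, as in [5], is not sufficient.

## III. NONCLASSICAL PROPERTIES AND THE LONG-TIME EFFECTS OF CRTs

Let the frequencies be as in Theorem 2. Take an initial state $\psi$ with the atom in one bare level and the modes in coherent states of mean photon numbers $\bar n_1,\bar n_2$. Its tail

$$\xi=\|(n_1+n_2+1)(1-\Pi_M)\psi\|$$

is exponentially small in $M$ once $M\ge2\max_i\bar n_i$.

### 3.1 Atomic population inversion

The inversion $I(t)$ is the expectation of an operator equal to $+1$ on the upper levels and $-1$ on the lower ones. This operator commutes with every $P_m$. Equation (20) therefore gives

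$$\sup_t\Big|I(t)-\sum_{m_1,m_2\le M}\|P_m\psi\|^2\,I_m(t)\Big|\le2(\epsilon+\xi).\tag{24}$$

Here $I_m(t)$ is the inversion in block $m$ under $H_\infty$, starting from the same atomic level. It is a constant plus oscillations at the at most three frequencies $|\mu_l(m)-\mu_{l'}(m)|$.

The inversion thus keeps the form of a Poisson-weighted sum of Rabi oscillations, which underlies collapses and revivals. The CRTs modify the individual terms. Their remaining effect is bounded by (24) and does not accumulate in time.

### 3.2 Photon statistics: Mandel parameter

Write $N_i(t)$ and $n_i(t)$ for the Heisenberg operators. Apply (21) to $\Pi_M\psi$, and apply the norm equivalence of Step 5 to the tail. This gives $\|(N_i(t)-N_i)\psi\|\le\epsilon'$, with $\epsilon'=\epsilon+C\xi$. Since $\|n_i-N_i-s_i/2\|=1/2$,

$$\|(n_i(t)-s_i/2-N_i)\psi\|\le\tfrac12+\epsilon'.$$

The standard deviation of an observable $A$ is $\inf_c\|(A-c)\psi\|$, and that of $N_i$ is $\sqrt{\bar n_i}$. Hence, for all $t$,

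$$\left|\sqrt{\mathrm{Var}\,n_i(t)}-\sqrt{\bar n_i}\right|\le\tfrac12+\epsilon',\qquad|\langle n_i(t)\rangle-\bar n_i|\le1+\epsilon'.$$

For $\epsilon'\le1/2$ and $\bar n_i\ge2$, the Mandel parameter $Q_i=\mathrm{Var}\,n_i/\langle n_i\rangle-1$ obeys

$$\sup_t|Q_i(t)|\le\frac{(1+2\epsilon')\sqrt{\bar n_i}+5/2}{\bar n_i-3/2}.\tag{25}$$

In this regime the CRTs cannot make an intense coherent field strongly sub- or super-Poissonian, however long the interaction lasts.

## IV. SUMMARY AND CONCLUSIONS

For most mode frequencies, a Λ, V or Ξ atom in a two-mode field without RWA is exactly equivalent, on the dressed states with up to $M$ excitations, to an intensity-dependent model that conserves both excitation numbers. The equivalence gives an error bound valid for all times, and it holds for $M=o(g^{-2}/\ln^2g)$. A convergent series approximates the exact blocks to any prescribed power of $g$. At zero detuning, its first terms contain the coupling functions of [5].

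The all-time bound refers to $H_\infty$, for which we have no closed form. Replacing it by a truncated series adds an error of at most $|t|$ times the norm of the difference, which Theorems 1 and 2 control. We have not optimized the constants. Whether the logarithm in the photon-number range is needed remains open.

## APPENDIX

We derive (14)–(16). In each parity sector, the graph of nonzero entries of $H_I$ is part of a Lieb lattice, as noted for the Λ atom in [16]. Its shortest cycles have length eight.

The CRTs connect a block to the following states.

- Level $0$ has one neighbor for each mode $i$. The squared matrix element is $\alpha_i$, and the neighbor's energy is lower by $s_i\Sigma_i$.
- Level $i$ has one neighbor. The squared matrix element is $\beta_i$, and the neighbor's energy is higher by $s_i\Sigma_i$.

*Second and third orders.* With $H_1,H_2$ restricted to $\mathcal H_L$, expansion of (8) and (9) gives $S_1=-\Gamma H_2$, $Y_2=-\mathcal O\Phi_2$, $S_2=\Gamma Y_2$, and

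$$\Phi_2=[H_1+\tfrac12H_2,S_1],$$

$$\Phi_3=[H_1+\tfrac12H_2,S_2]+\tfrac12[Y_2,S_1]+[[\tfrac12H_1+\tfrac13H_2,S_1],S_1].$$

Terms with an odd number of factors $H_2$ have no block-diagonal part. The block-diagonal parts of the last two terms of $\Phi_3$ then cancel. Thus

$$Z_1=H_1,\qquad Z_2=-\tfrac12\mathcal D[H_2,\Gamma H_2],\qquad Z_3=\tfrac12\mathcal D[H_2,\Gamma[H_1,\Gamma H_2]].$$

Because there are no short cycles, $Z_2$ is diagonal, with entries $\sum_z|(H_2)_{xz}|^2/(E_x-E_z)$. For the same reason, for $x,y$ in one block,

$$(Z_3)_{xy}=-\frac{(H_1)_{xy}}2\sum_z\frac{|(H_2)_{xz}|^2+|(H_2)_{yz}|^2}{(E_x-E_z)(E_y-E_z)}.$$

Inserting the neighbors listed above and using $\alpha_i+\beta_i=2u_i^2$ gives (14) and (15).

*Fourth order.* Let the detunings vanish and let $K\ge3$. Fix a block, with $P=P_m$ and $E=m\cdot\omega$, and write $PUP=1+F$ on it. We have $PSP=PS_1^3P=0$, and $PS^2P$ is Hermitian. Hence $F=O(g^2)$ and $F-F^\dagger=O(g^4)$.

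Put $\Omega=UP(1+F)^{-1}$ and $B=(1+F)Z(1+F)^{-1}$. Then $Z=\frac12(B+B^\dagger)+O(g^5)$ on the block. By (6), $H\Omega=\Omega(E+B)+O(g^6)$, and $P\Omega=P$. To the required order, these are Bloch's equations [17]:

$$B=PH_I\Omega,\qquad\Omega=P+\mathcal R(H_I\Omega-\Omega B),\qquad\mathcal R=(1-P)(E-H_0)^{-1}.$$

Only denominators with $|k|\le2$ occur. The operators $A_q=PH_I\mathcal R^qH_IP$ are diagonal. The terms $PH_I\mathcal R^qH_I\mathcal R^{q'}H_IP$ vanish, again because there are no short cycles. Three iterations give

$$Z_4P=PH_I\mathcal RH_I\mathcal RH_I\mathcal RH_IP-A_1A_2+\tfrac12(A_3H_1^2+H_1^2A_3).\tag{26}$$

The first term counts walks that go two steps out of the block and return along the same bonds. It is diagonal, with entries

$$\sum_i\frac{\alpha_i(2\alpha_i-u_i^2)}{\varpi_i^3}\quad\text{(level }0),\qquad\frac{\beta_i}{\varpi_i^2}\left[-\frac{2\beta_i-u_i^2+u_j^2}{\varpi_i}+\frac{\alpha_j}{\varpi_j-\varpi_i}\right]\quad\text{(level }i).$$

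The other nonzero entries needed are

$$(A_q)_{00}=\sum_i\frac{\alpha_i}{\varpi_i^q},\qquad(A_q)_{ii}=\frac{\beta_i}{(-\varpi_i)^q},$$

$$(H_1^2)_{00}=u_1^2+u_2^2,\qquad(H_1^2)_{ii}=u_i^2,\qquad(H_1^2)_{12}=u_1u_2.$$

Substitution into (26) yields (16).
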